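\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathfrak{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{The Hot Spots constant of convex domains tends to $\sqrt{e}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mariano, Panzo and Wang proved that the Hot Spots constant of bounded Lipschitz domains in $\R^d$ is at most $\sqrt e+o(1)$ as $d\to\infty$. De Dios Pont, Hsu and Taylor found its exact value using perforated domains, and conjectured that the constant of \emph{convex} domains also tends to $\sqrt e$. We prove this conjecture with a polynomial rate. We also lower the upper bound for convex domains in every dimension, and show that their constant is strictly smaller than $\sqrt e$ for all large $d$.
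\end{abstract}

\noindent\textbf{Keywords:} Hot Spots conjecture, convex domain, Neumann eigenfunction, reflecting Brownian motion.

\smallskip
\noindent\textbf{AMS MSC 2020:} Primary 35B50, 60J65; Secondary 35P15, 52A20.

\section{Introduction}

\subsection{Hot Spots conjecture}

Let $D\subset\R^d$ be a bounded Lipschitz domain, and let $0=\mu_1<\mu_2\le\cdots$ be the eigenvalues of its Neumann Laplacian. We call an eigenfunction for $\mu_2$ a \emph{second eigenfunction}. It is continuous on $\overline D$ and takes both signs on $\partial D$ \cite[Lemma 2]{MPW}. Rauch's Hot Spots conjecture, in the form HS2 of \cite{BB}, says that every second eigenfunction attains its extreme values on $\partial D$.

The conjecture fails for some planar domains with holes \cite{BW} and for a starlike domain in $\R^3$ \cite{AB}. Recent preprints establish it for simply connected planar domains \cite{OAI,Ban}. It was long expected to hold for all convex domains, until de Dios Pont \cite{dDP} constructed convex counterexamples in all sufficiently high dimensions. His construction is perturbative, and the interior maximum exceeds the boundary maximum by an unspecified small factor.

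\subsection{Hot Spots constant}

Following Steinerberger \cite{Ste} and Mariano, Panzo and Wang \cite{MPW}, we measure the failure of the conjecture by
\[
\HS(D):=\sup\left\{\frac{\max_{\overline D}\varphi}{\max_{\partial D}\varphi}:\ \varphi\text{ is a second eigenfunction of }D\right\}.
\]
We write $\HS_d$ for the supremum of $\HS(D)$ over all bounded Lipschitz domains in $\R^d$, and $\HS(\K_d)$ for its supremum over the class $\K_d$ of bounded convex domains in $\R^d$.

Steinerberger obtained a dimension-free upper bound for smooth domains. The general formula of \cite[Theorem 2]{MPW} improved it and gave $\limsup_{d\to\infty}\HS_d\le\sqrt e$. De Dios Pont, Hsu and Taylor \cite{DHT} then determined $\HS_d$ exactly. Put
\[
\J_d(r):=\Gamma(d/2)\,(2/r)^{d/2-1}J_{d/2-1}(r),
\]
so that $\J_d(|x|)$ is the radial solution of $-\Delta v=v$ with $v(0)=1$. Let $p_d^2$ be the value of $\mu_2$ for the unit ball. Their result is
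\begin{equation}\label{eq:DHT}
\HS_d=1/\J_d(p_d)\quad(d\ge2),\qquad \lim_{d\to\infty}\HS_d=\sqrt e .
\end{equation}
For example, $\HS_3=2.3861\ldots$ and $\HS_{100}=1.6613\ldots$, while $\sqrt e=1.6487\ldots$. Their almost extremal domains are balls containing a fine spherical sieve, and so are far from convex. They conjectured in \cite[Section 1]{DHT} that nevertheless $\HS(\K_d)\to\sqrt e$. To our knowledge, the best bounds available for large $d$ were $1+c\le\HS(\K_d)\le\HS_d$, with $c>0$ not computed.

This paper makes two \textbf{main contributions}.
\begin{enumerate}
\item We construct convex domains in $\R^d$ with Hot Spots constant at least $\sqrt e-O(d^{-1/50})$, which proves the conjecture; see Theorem \ref{thm:lower}.
\item We improve the upper bound \eqref{eq:DHT} for convex domains in every dimension, and bring it below $\sqrt e$ in high dimensions; see Theorem \ref{thm:upper}.
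\end{enumerate}

Section \ref{sec:results} states these results. Section \ref{sec:prelim} collects the facts we need about reflecting Brownian motion and Neumann eigenfunctions, and Section \ref{sec:proofs} contains the proofs. Throughout, $C$ and $c$ denote positive absolute constants, and the constants in $O(\cdot)$ are absolute.

\section{Main results}\label{sec:results}

Our first result shows that the asymptotic bound of \cite{MPW} cannot be lowered by assuming convexity, even together with symmetry.

\begin{thm}\label{thm:lower}
For all sufficiently large $d$ there is a domain $D\in\K_d$, symmetric in every coordinate hyperplane, such that $\mu_2(D)$ is simple, its eigenfunction is odd in the first coordinate, and
\[
\HS(D)\ge\sqrt e-Cd^{-1/50}.
\]
\end{thm}

\begin{rem}
Since the eigenfunction $\varphi$ is odd, the same bound holds for the two-sided ratio $\max_{\overline D}|\varphi|/\max_{\partial D}|\varphi|$ considered in \cite[Remark 2]{MPW}. The bound also holds for smooth convex domains; see Remark \ref{rem:smooth}.
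\end{rem}

Two ideas in the proof come from \cite{dDP}. The first is to use a \emph{barrel}, a domain fibered by high-dimensional balls over a convex base, on which the eigenfunction approximately solves a heat equation. The second is to use a steep convex potential to transport the values of the eigenfunction along gradient lines. The new ingredient is a base that is itself high-dimensional. There a single statistic of the coordinates can tell paths started at one interior point from paths started anywhere on the boundary, and we make the eigenfunction respond to this statistic at leading order.

In the sieve domains of \cite{DHT}, the set where $\varphi$ exceeds its boundary maximum fills almost the whole domain. Our second result shows that convexity prevents this. Let $\alpha_d\in(0,1)$ solve $(1-\alpha_d)e^{\alpha_d}=1/\HS_d$, and put $\theta_d:=2\alpha_d/(1+\alpha_d)<1$.

\begin{thm}\label{thm:upper}
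Let $d\ge2$ and $D\in\K_d$. Every second eigenfunction $\varphi$ of $D$ satisfies
\begin{equation}\label{eq:volume}
\frac{|\{\varphi>\max_{\partial D}\varphi\}|}{|D|}\le\min\{\theta_d,\,Cd^{-1/3}\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:formula}
\HS(\K_d)\le\frac1{\J_d\big(\theta_d^{1/d}p_d\big)}<\HS_d ,
\end{equation}
and $\HS(\K_d)\le\sqrt e-\frac{\log d}{2d}$ for all sufficiently large $d$.
\end{thm}

For instance, $\alpha_3<0.82$, $p_3<2.0816$ and $\J_3(r)=\sin r/r$, so \eqref{eq:formula} gives $\HS(\K_3)<2.23$. Together, the two theorems give the following.

\begin{cor}\label{cor:limit}
For all sufficiently large $d$,
\[
\sqrt e-Cd^{-1/50}\le\HS(\K_d)\le\sqrt e-\frac{\log d}{2d}.
\]
In particular, $\lim_{d\to\infty}\HS(\K_d)=\sqrt e$.
\end{cor}

\begin{rem}
The two rates do not match, and we have not optimized the exponent $1/50$. We do not know whether $\HS(\K_d)<\sqrt e$ for \emph{every} $d$. If so, $\sqrt e$ would be the exact Hot Spots constant of the class of all convex domains.
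\end{rem}

\section{Preliminary results}\label{sec:prelim}

\subsection{Reflecting Brownian motion}

Let $D\in\K_d$. Let $X$ be reflecting Brownian motion (RBM) in $\overline D$ with generator $\Delta$, and let $P_t$ be its semigroup. The kernel of $P_t$ is bounded for each $t>0$ \cite{BH91}. If $\varphi$ is a Neumann eigenfunction with eigenvalue $\mu$, then $P_t\varphi=e^{-\mu t}\varphi$, so $e^{\mu t}\varphi(X_t)$ is a martingale. By \cite{BH90},
\begin{equation}\label{eq:Skorokhod}
\mathrm dX_t=\sqrt2\dd B_t-\nu(X_t)\dd L_t .
\end{equation}
Here $B$ is a standard Brownian motion and $\nu$ is the outward unit normal. The boundary local time $L$ is the additive functional associated with surface measure, so it does not charge sets of surface measure zero. In a convex domain, \eqref{eq:Skorokhod} has a pathwise unique strong solution \cite{Tan}.

Convexity gives $(x-x')\cdot\nu(x)\ge0$ for $x\in\partial D$ and $x'\in\overline D$. Hence It\^o's formula yields
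\begin{equation}\label{eq:displacement}
\E|X_t-X_s|^2\le2d\,|t-s|.
\end{equation}
For the same reason, the distance between two solutions driven by the same $B$ is nonincreasing. This gives the well-known estimate
\begin{equation}\label{eq:commutation}
|\nabla P_tF|\le P_t|\nabla F|\quad\text{a.e. in }D,
\end{equation}
first for $F\in C^1(\R^d)$ and then, by density, for $F\in H^1(D)$.

\subsection{Neumann Laplacian eigenfunctions}

The next lemma is an integrated form of the gradient comparison method of Kr\"oger \cite{Kro} and Bakry and Qian \cite{BQ}. We need this form because one of our comparison functions will not be a supersolution everywhere.

\begin{lem}\label{lem:comparison}
Let $\varphi$ be a Neumann eigenfunction of $D\in\K_d$ with eigenvalue $1$. Then $g:=|\nabla\varphi|$ is bounded. If $G$ is positive, $C^1$ and piecewise $C^2$ on an open interval containing $\varphi(\overline D)$, then
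\begin{equation}\label{eq:comparison}
\int_{\{g>G(\varphi)\}}g\,\big(\varphi G'(\varphi)-G(\varphi)-G''(\varphi)g^2\big)\dd x\le0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:commutation} we have $g\le e^tP_tg$. Thus $g$ is bounded and $g-P_tg\le tg$. Pairing the last inequality with $g$ and using the spectral theorem shows that $g\in H^1(D)$. Pairing it with $0\le\xi\in H^1(D)$, dividing by $t$ and letting $t\downarrow0$ gives
\[
\int\nabla g\cdot\nabla\xi\le\int g\xi .
\]
Put $F=G(\varphi)$. Testing the eigenvalue equation with $G'(\varphi)\xi$ gives
\[
\int\nabla F\cdot\nabla\xi=\int\big(\varphi G'(\varphi)-G''(\varphi)g^2\big)\xi .
\]
Let $\chi\ge0$ be Lipschitz and nondecreasing. Take $\xi=F\chi(g/F)$ in the first relation and $\xi=g\chi(g/F)$ in the second, and subtract. The result is
\[
0\le\int\chi'(g/F)F^2|\nabla(g/F)|^2\le-\int\chi(g/F)\,g\,\big(\varphi G'(\varphi)-F-G''(\varphi)g^2\big).
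\]
Now let $\chi$ increase to the indicator function of $(1,\infty)$.
\end{proof}

We record two known consequences. For $G(s)=\sqrt{a^2-s^2}$ with $a>\|\varphi\|_\infty$, the bracket in \eqref{eq:comparison} equals $a^2(g^2-G^2)/G^3$, so $g\le G(\varphi)$. After rescaling, a Neumann eigenfunction with eigenvalue $\mu$ on a convex domain therefore satisfies
\begin{equation}\label{eq:Lipschitz}
|\nabla\varphi|\le\sqrt\mu\,\|\varphi\|_\infty .
\end{equation}
Next, for $a>0$ and $s<a$, define $\alpha=\alpha(a,s)>0$ and $G_a(s)$ by
\[
a(1-\alpha)e^\alpha=s,\qquad G_a(s):=a\alpha e^\alpha .
\]
Since $\partial\alpha/\partial s=-1/G_a$, we find
\begin{equation}\label{eq:model}
G_a'=-1-\frac1\alpha,\qquad sG_a'-G_a-G_a''g^2=\frac{g^2-G_a^2}{\alpha^2G_a}.
\end{equation}
Thus, in the setting of Lemma \ref{lem:comparison},
\begin{equation}\label{eq:onesided}
g\le G_a(\varphi)\qquad\text{whenever }a>\max\varphi .
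\end{equation}

The last preliminary result is the rearrangement bound of \cite[Section 2]{DHT}, applied to a superlevel set instead of the whole domain. It does not use convexity. Recall that $p_d$ is smaller than the first positive zero of $\J_d$ \cite[Lemma 1]{MPW}, so $\J_d$ is positive and decreasing on $[0,p_d]$.

\begin{lem}\label{lem:Talenti}
Let $d\ge2$ and $\mu_2(D)=1$, and let $\varphi$ be a second eigenfunction with $\max_{\partial D}\varphi=1<m:=\max_{\overline D}\varphi$. Put $\theta=|\{\varphi>1\}|/|D|$, and let $R_s$ be the radius of a ball of volume $|\{\varphi>s\}|$. Then
\[
R_1\le\theta^{1/d}p_d\qquad\text{and}\qquad s\le\J_d(R_s)/\J_d(R_1)\quad\text{for }1\le s\le m .
\]
\end{lem}

\begin{proof}
The first bound is the Szeg\H o--Weinberger inequality \cite{Wei}, which here says that $|D|$ is at most the volume of a ball of radius $p_d$.

Let $\eta(r)$, $0\le r\le R_1$, be the radially decreasing rearrangement of $\varphi$ on $\{\varphi>1\}$, so that $\eta(R_s)=s$. Since $(\varphi-1)_+\in H^1_0(D)$, the function $\eta$ is locally absolutely continuous, and Talenti's inequality \cite{Tal} gives
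\[
-\eta'(r)\le I(r):=r^{1-d}\int_0^r\eta(t)t^{d-1}\dd t .
\]
Therefore $\big(r^{d-1}(\J_dI+\J_d'\eta)\big)'=r^{d-1}\J_d'\,(I+\eta')\le0$. It follows that $\eta'\ge-I\ge\eta\J_d'/\J_d$, so $\eta/\J_d$ is nondecreasing.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lower}}

Throughout this subsection $n$ is a sufficiently large integer, and
\[
k=n^4,\qquad \ell=n^6,\qquad \Omega=\{x=(z,y)\in\R\times\R^k:\ |z|\le\ell,\ |y|\le40n^2\}.
\]
We write $\tilde x_t=(z_t,y_t)$ for RBM in $\Omega$. Its two components are RBMs in an interval and in a ball.

The plan is as follows. We build a function $Z:\Omega\to[-\pi/2,\pi/2]$ from gradient flows of convex functions, and a barrel $D$ over $\Omega$. We show that the second eigenfunction of $D$ is close to a multiple of $e^s\,\E_x\sin Z(\tilde x_s)$, where $s\in[0,1/2]$ measures depth in the fiber over $x$. The expectation will be close to $1$ for one interior point $x$, and at most $1/2$ for all $x\in\partial\Omega$ unless $s$ is very small.

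\subsubsection*{Step 1: The function $Z$}

For $|z|\le2$ and $|y|\le40n^2$, define
\begin{gather*}
q(y)=\frac1k\sum_{i=1}^k\Big(\frac{y_i^2}{100}-\cos ny_i\Big),\qquad
\beta(y)=n^{3/2}\Big(q(y)-\frac1{20}\Big)_+^2,\\
W(z,y)=\tfrac12\big(|y|^2+\beta(y)z^2\big).
\end{gather*}
We have $|q|\le17$, $|\nabla q|\le2/n$ and $\|\nabla^2q\|\le2/n^2$. Hence $\beta$ is $C^{1,1}$, with
\[
\beta\le Cn^{3/2},\qquad|\nabla\beta|^2\le16n^{-1/2}\beta,\qquad\|\nabla^2\beta\|\le Cn^{-1/2}.
\]
Also $\beta=0$ for $|y|\le1$, and $W=O(n^4)$. The Hessian form of $W$ in the direction $(\zeta,\eta)$ is
\[
\beta\zeta^2+2z\zeta\,\nabla\beta\cdot\eta+|\eta|^2+\tfrac12z^2\,\nabla^2\beta(\eta,\eta)\ge(1-Cn^{-1/2})|\eta|^2\ge\tfrac12|\eta|^2 .
\]
So $W$ is convex, and $y\cdot\nabla_yW\ge|y|^2/2$. Along its gradient flow
\begin{equation}\label{eq:flow}
\dot z=-\beta(y)z,\qquad \dot y=-y-\tfrac12z^2\nabla\beta(y),
\end{equation}
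$|z|$ is nonincreasing and $|y(t)|\le e^{-t/2}|y(0)|$. Put $t_*=8\log n$, so that $|y(t_*)|=O(n^{-2})$. The statistic $q$ decides what happens to $z$:
\begin{align}
q(ty(0))\le\tfrac1{20}\ \text{ for all }t\in[0,1]\quad&\Longrightarrow\quad z(t_*)=z(0),\label{eq:good}\\
q(y(0))\ge\tfrac1{10}\quad&\Longrightarrow\quad|z(t_*)|\le2e^{-c\sqrt n}.\label{eq:bad}
\end{align}
In the first case, $(z(0),e^{-t}y(0))$ solves \eqref{eq:flow}. In the second case, $|\dot y|\le Cn^2$ gives $|\frac{\mathrm d}{\mathrm dt}q(y)|\le Cn$, so $\beta(y(t))\ge cn^{3/2}$ for $0\le t\le c/n$.

Next define on $\R^k$ the function
\[
\psi(y)=\sum_{i=1}^k\Big(\frac{y_i^2}2+\frac{\cos ny_i-1}{n^2}\Big).
\]
It satisfies $0\le\nabla^2\psi\le2I$, $\nabla\psi(0)=0$ and $0\le\psi\le|y|^2/2$. For $\sigma\ge0$, let $T_\sigma$ be the inverse of the map $y\mapsto y+\sigma\nabla\psi(y)$. Since $\nabla\psi$ is monotone and $|\nabla\psi(y)|\le2|y|$,
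\begin{equation}\label{eq:T}
\frac{|y|}{1+2\sigma}\le|T_\sigma y|\le|y|,\qquad|T_\sigma y-T_{\sigma'}y|\le2|\sigma-\sigma'|\,|y| .
\end{equation}
For $x=(z,y)\in\Omega$, put
\[
\Phi(x)=\Big(\operatorname{sgn}(z)\min\Big\{|z|,\frac\pi2-\frac1n\Big\},\ T_{|z|/\ell}\,y\Big).
\]
Finally, let $Z(x)$ be the value $z(t_*)$ of the solution of \eqref{eq:flow} that starts at $\Phi(x)$.

\begin{lem}\label{lem:Z}
Let $x_0=(n,0)\in\Omega$.
\begin{enumerate}
\item[(i)] If $0\le s\le1/2$, then $\E_{x_0}\sin Z(\tilde x_s)\ge1-O(1/n)$.
\item[(ii)] If $1/n\le s\le1/2$ and $x\in\partial\Omega$, then $\E_x|\sin Z(\tilde x_s)|\le1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the Brownian motion driving $y_t$. By Doob's inequality for the martingale $|\sqrt2B_t|^2-2kt$, we have $|\sqrt2B_t|\le2n^2$ for all $t\le1/2$ with probability $1-O(1/k)$. If $|y_0|\le36n^2$, then on this event $y_t$ is not reflected, and $y_s=y_0+\sqrt2B_s$.

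(i) Let $\xi$ be a standard Gaussian vector in $\R^k$. For $t\in[0,1]$ we have $\E q(t\xi)=t^2/100-e^{-n^2t^2/2}\le1/100$. The process $\Delta_t=q(t\xi)-\E q(t\xi)$ vanishes at $t=0$. Its derivative is an average of $k$ independent centered variables with variance $O(n^2)$. Hence
\[
\E\sup_{0\le t\le1}\Delta_t^2\le\int_0^1\E\dot\Delta_t^2\dd t=O(n^{-2}).
\]
Combining this with \eqref{eq:displacement} for $z_t$, we see that with probability $1-O(n^{-2})$ we have $2\le z_s\le2n$ and $q(ty_s)\le1/40$ for all $t\in[0,1]$. On this event $|T_{z_s/\ell}y_s-y_s|=O(n^{-3})$ by \eqref{eq:T}, so \eqref{eq:good} gives $Z(\tilde x_s)=\pi/2-1/n$.

(ii) By \eqref{eq:bad}, it suffices to show that $q(T_{|z_s|/\ell}y_s)\ge1/10$ with probability at least $3/4$. Write $x=(z,y)$.

Suppose first that $|y|>36n^2$. By \eqref{eq:displacement}, $|y_s|\ge33n^2$ with probability at least $8/9$. On this event $|T_{|z_s|/\ell}y_s|\ge11n^2$ by \eqref{eq:T}, so $q(T_{|z_s|/\ell}y_s)\ge1.21-1$.

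Otherwise $|y|\le36n^2$ and $|z|=\ell$. With probability $1-O(n^{-2})$ we have $|z_s|\ge\ell-n$ and $y_s=Y:=y+\sqrt2B_s$. On this event \eqref{eq:T} gives
\[
q(T_{|z_s|/\ell}y_s)=q(T_1Y)+O(n^{-4})\ge\frac1k\sum_{i=1}^kH(nY_i)-O(n^{-4}),
\]
where $H$ is defined by $H(2v-\sin v)=-\cos v$. The function $H$ is continuous and $4\pi$-periodic, with mean
\[
\frac1{4\pi}\int_0^{2\pi}(-\cos v)(2-\cos v)\dd v=\frac14 .
\]
The variables $nY_i$ are independent Gaussians with variance $2sn^2\ge2n$. Thus $\E H(nY_i)\to1/4$ as $n\to\infty$, uniformly in $y$ and $s$. By Chebyshev's inequality, the average of the $H(nY_i)$ exceeds $1/5$ with probability $1-O(1/k)$.
\end{proof}

\subsubsection*{Step 2: The domain}

Consider the closed convex set
\[
S=\{(z,y)\in\R\times\R^k:\ |z|+\psi(y)/\ell\le\pi/2\}.
\]
As $\psi/\ell=O(n^{-2})$ on $\Omega$, the set $S$ contains $\Omega\cap\{|z|\le\pi/2-1/n\}$. Let $\Pi$ be the nearest point projection onto $S$. We claim that
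\begin{equation}\label{eq:projection}
\Pi x\in\Omega\quad\text{and}\quad|\Pi x-\Phi(x)|=O(1/n)\qquad\text{for all }x\in\Omega .
\end{equation}
For $x\in S$ this follows from \eqref{eq:T}. Suppose that $x=(z,y)\notin S$ and, by symmetry, that $z>0$. By continuity there is $\sigma>0$ with $z=\pi/2-\psi(T_\sigma y)/\ell+\sigma\ell$. The point $x'=(z-\sigma\ell,T_\sigma y)$ lies on $\partial S$, and $x-x'=\sigma(\ell,\nabla\psi(T_\sigma y))$ is an outward normal there. So $x'=\Pi x$. Since $|\sigma-z/\ell|\le2/\ell$, the claim follows from \eqref{eq:T}.

Define $U$ and $V$ on $\Omega$ by
\[
U=\begin{cases}\max\{W,\ \ell\dist(\cdot,S)\},&|z|\le2,\\ \ell\dist(\cdot,S),&|z|>2,\end{cases}
\qquad V=n^9U .
\]
Since $W=O(n^4)$, we have $U=\ell\dist(\cdot,S)$ wherever $\dist(\cdot,S)\ge1/n$. This includes a neighborhood of $\{|z|\ge2\}$. So $U$ is locally convex, and hence convex. Moreover, $U=W$ on $S\cap\Omega$, and
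\begin{equation}\label{eq:U}
\max\{|y|^2/2,\ \ell(|z|-\pi/2)\}\le U\le n^{12}.
\end{equation}

Let $N\ge n^{50}$ be any integer, and put $R=\sqrt{(1-1/n)N}$ and $\rho=R-n^{-2}$. Our domain is
\[
D=\{(x,w)\in\Omega^\circ\times\R^N:\ |w|^2+2V(x)<R^2\}.
\]
It is convex and symmetric in every coordinate hyperplane. Since $V\le n^{21}$, the fiber over each $x\in\Omega^\circ$ is a ball with radius in $[R-n^{-2}/2,R]$.

From now on $\mu=\mu_2(D)$, and $u$ is any second eigenfunction with $\|u\|_\infty=1$. For $x\in\Omega$, put $f(x)=u(x,\rho e_1)$.

\subsubsection*{Step 3: The eigenfunction where the volume concentrates}

\begin{lem}\label{lem:core}
We have $\mu\le1+O(n^{-6})$. The function $u$ is $2$-Lipschitz and radial in $w$. There is a number $\kappa$ with $|\kappa|\le2$ such that $(1-\mu)\kappa^2\le O(n^{-2})$ and
\[
f(z,0)=\kappa\sin z+O(1/n)\qquad\text{for }|z|\le\pi/2 .
\]
\end{lem}

\begin{proof}
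Let $h=\pi/2-n^{-6}$ and $D_0=D\cap\{|z|<h,\ |y|<n^{-2}\}$. On $D_0$ we have $V=n^9|y|^2/2$, so $D_0$ is the product of $(-h,h)$ and a set in the variables $(y,w)$. We first show that
\begin{equation}\label{eq:concentration}
|D\setminus D_0|=O(n^{-6})|D_0| .
\end{equation}
The volume of the fiber over $x$ is proportional to $(1-2V(x)/R^2)^{N/2}$. This quantity is at most $e^{-V(x)}$, and it is at least $1/2$ when $|z|<h$ and $|y|<n^{-9/2}$. By \eqref{eq:U}, $V\ge n^5/2$ whenever $|y|\ge n^{-2}$ or $|z|\ge\pi/2+n^{-6}$. That part of $D$ therefore has volume at most
\[
C\ell\,(40n^{13/2})^ke^{-n^5/2}|D_0|\le n^{-6}|D_0| .
\]
The rest of $D\setminus D_0$ lies over two $z$-intervals of length $2n^{-6}$. There $V\ge n^9|y|^2/2$, so its cross sections are contained in the cross section of $D_0$. This proves \eqref{eq:concentration}.

Use as a trial function $\sin(\pi z/2h)$, continued by $\pm1$ for $\pm z\ge h$. It has mean zero, and \eqref{eq:concentration} gives $\mu\le1+O(n^{-6})$. By \eqref{eq:Lipschitz}, $u$ is $2$-Lipschitz.

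Subtracting from $u$ its average over the rotations of $w$ leaves an element of the same eigenspace with zero spherical means. If this element were nonzero, the Poincar\'e inequality on spheres would give $\mu\ge(N-1)/R^2\ge1+1/(2n)$. So $u$ is radial in $w$. In particular,
\begin{equation}\label{eq:shell}
u(x,w)=f(x)+O(n^{-2})\qquad\text{if }(x,w)\in\overline D\text{ and }|w|\ge\rho .
\end{equation}

Let $\|\cdot\|$ be the $L^2$ norm for the uniform probability measure on $D_0$, and let $F(z)=f(z,0)$. The set $\{|w|<\rho\}$ occupies a fraction at most $\exp(-Nn^{-2}/2R)\le n^{-6}$ of each fiber. Hence $\|u-F\|=O(n^{-2})$.

Expand in the Neumann eigenfunctions of $(-h,h)$ to write $u=u_0+u_1+u_2$ on $D_0$. Here $u_0$ is the constant mode in $z$, $u_1$ is the mode $\sin(\pi z/2h)$, and $u_2$ contains all higher modes. Write $F=F_0+F_1+F_2$ in the same way. Then $\|u_j-F_j\|=O(n^{-2})$ for each $j$, and $F_1=\kappa\sin(\pi z/2h)$ with $|\kappa|\le2$. Since $\int_Du=0$, \eqref{eq:concentration} shows that the constant $F_0$ is $O(n^{-2})$. So $\|u_0\|=O(n^{-2})$.

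From $\int_D|\nabla u|^2=\mu\int_Du^2$ and \eqref{eq:concentration} we get
\[
\|u_1\|^2+4\|u_2\|^2\le\|\partial_zu\|^2\le\mu\|u\|^2+O(n^{-6}),
\]
and therefore
\[
(1-\mu)\|u_1\|^2+(4-\mu)\|u_2\|^2\le O(n^{-4}).
\]
Together with $\mu\le1+O(n^{-6})$, this gives $\|u_2\|=O(n^{-2})$ and $(1-\mu)\kappa^2\le O(n^{-2})$. Thus $F-F_1$ has norm $O(n^{-2})$ in $L^2(-h,h)$. Being $C$-Lipschitz, it is $O(n^{-4/3})$ uniformly on $[-h,h]$, and the last assertion follows.
\end{proof}

\subsubsection*{Step 4: The eigenfunction everywhere}

Let $X_t=(x_t,w_t)$ be RBM in $\overline D$. Up to a null set, $\partial D$ has two parts. On the \emph{curved part}, where $|w|^2+2V(x)=R^2$, the normal is parallel to $(\nabla V(x),w)$. On the \emph{lateral part}, where $x\in\partial\Omega$, it is $(\nu_\Omega(x),0)$. So \eqref{eq:Skorokhod} takes the form
\begin{equation}\label{eq:SDE}
\begin{aligned}
\mathrm dx_t&=\sqrt2\dd B'_t-\nabla V(x_t)\dd A_t-\nu_\Omega(x_t)\dd L'_t,\\
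\mathrm dw_t&=\sqrt2\dd B''_t-w_t\dd A_t .
\end{aligned}
\end{equation}
Here $B'$ and $B''$ are independent. The processes $A$ and $L'$ are continuous and nondecreasing, and they increase only on the curved and lateral parts, respectively.

\begin{lem}\label{lem:transport}
For all $x\in\Omega$ we have $f(x)=\kappa\sin Z(x)+O(1/n)$.
\end{lem}

\begin{proof}
Let $\gamma:[0,a]\to\Omega$ be a $C^1$ curve with $0<a\le n^{-8}$, such that $-\gamma'(t)$ is a subgradient of $V$ at $\gamma(t)$ for every $t$. We claim that
\begin{equation}\label{eq:invariance}
f(\gamma(0))=f(\gamma(a))+O(n^{-2}).
\end{equation}
Start $X$ at $(\gamma(0),\rho e_1)$. Let $t_0=3n^{-8}$ and $T=t_0\wedge\inf\{t:A_t=a\}$. By \eqref{eq:SDE} and $R^2\le N$,
\[
R^2\ge|w_t|^2\ge\rho^2+2Nt-2NA_t+M_t,\qquad M_t:=2\sqrt2\int_0^tw_r\cdot\mathrm dB''_r .
\]
If $A_{t_0}<a$, this forces $M_{t_0}\le-Nn^{-8}$. Since $\E M_{t_0}^2\le8Nt_0$, that event has probability at most $24n^8/N$. Outside it, $A_T=a$ and $X_T$ lies in the closure of the curved part, so $|w_T|\ge\rho$.

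Now apply It\^o's formula to $|x_t-\gamma(A_t)|^2$. The $\mathrm dA$ term is nonpositive because subgradients of $V$ are monotone. The $\mathrm dL'$ term is nonpositive because $\Omega$ is convex. Hence
\[
\E|x_T-\gamma(A_T)|^2\le2(k+1)t_0=O(n^{-4}).
\]
By optional stopping, $f(\gamma(0))=\E[e^{\mu T}u(X_T)]$. So \eqref{eq:invariance} follows from \eqref{eq:shell} and the Lipschitz bound.

We apply \eqref{eq:invariance} to two curves. First, if $\dist(x,S)>1/n$, move from $x$ straight toward $\Pi x$ at speed $n^9\ell$, until the distance to $S$ is $1/n$. This takes time at most $n^{-9}$. The curve is admissible because $U\ge\ell\dist(\cdot,S)$, with equality along the curve. In view of \eqref{eq:projection}, we get $f(x)=f(\Phi(x))+O(1/n)$ for every $x\in\Omega$.

Second, run the flow \eqref{eq:flow} from $\Phi(x)$ up to time $t_*$, sped up by the factor $n^9$. This takes time $n^{-9}t_*\le n^{-8}$. The curve stays in $\Omega\cap\{|z|\le\pi/2-1/n\}\subset S$. It is admissible because $U\ge W$ near the curve, with equality along it. It ends within $O(n^{-2})$ of $(Z(x),0)$, so Lemma \ref{lem:core} completes the proof.
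\end{proof}

\begin{lem}\label{lem:heat}
Let $(x,w)\in\overline D$ and $s=(\rho^2-|w|^2)_+/(2N)\in[0,1/2]$. Then
\[
u(x,w)=\kappa\,e^{\mu s}\,\E_x\sin Z(\tilde x_s)+O(1/n).
\]
\end{lem}

\begin{proof}
If $|w|\ge\rho$, use \eqref{eq:shell} and Lemma \ref{lem:transport}. Otherwise start $X$ at $(x,w)$, and let $\tau$ be the first time at which $|w_t|=\rho$. Up to time $\tau$ we have $A=0$. Thus $w_t=w+\sqrt2B''_t$ and, by pathwise uniqueness, $x_t$ is the RBM $\tilde x_t$ in $\Omega$ driven by $B'$. In particular, $\tau$ is independent of $\tilde x$.

With $M$ as in the previous proof, $\rho^2=|w|^2+2N\tau+M_\tau$. Hence $\E\tau=s$ and
\[
\E(\tau-s)^2=\frac{\E M_\tau^2}{4N^2}\le\frac{8\rho^2s}{4N^2}\le\frac1N .
\]
So $\tau>1$ has probability at most $4/N$, and optional stopping gives
\[
u(x,w)=\E\big[e^{\mu(\tau\wedge1)}f(\tilde x_{\tau\wedge1})\big]+O(1/N).
\]
By independence and \eqref{eq:displacement}, $\E|\tilde x_{\tau\wedge1}-\tilde x_s|\le Cn^2N^{-1/4}$. It follows that $u(x,w)=e^{\mu s}\,\E_xf(\tilde x_s)+O(1/n)$, and we conclude by Lemma \ref{lem:transport}.
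\end{proof}

\subsubsection*{Step 5: Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $\|u\|_\infty=1$, Lemma \ref{lem:heat} gives $|\kappa|e^{\mu/2}\ge1-O(1/n)$, so $|\kappa|\ge1/2$. Lemma \ref{lem:core} now shows that $\mu=1+O(n^{-2})$. It also shows that $f(\pi/2,0)$ and $f(-\pi/2,0)$ are nonzero and of opposite signs. Thus no second eigenfunction vanishes at $((\pi/2,0),\rho e_1)$, and so $\mu$ is simple. Consequently $u$ is even or odd in $z$, and the signs show that it is odd. We may assume that $\kappa>0$.

At the interior point $(x_0,0)$ we have $s=\rho^2/(2N)=1/2-O(1/n)$. Lemmas \ref{lem:heat} and \ref{lem:Z}(i) give
\[
u(x_0,0)\ge\kappa\sqrt e-O(1/n).
\]
Now let $(x,w)\in\partial D$. If $s\le1/n$, which includes the whole curved part, Lemma \ref{lem:heat} gives $|u(x,w)|\le\kappa+O(1/n)$. If $s>1/n$, then $x\in\partial\Omega$, and Lemma \ref{lem:Z}(ii) gives
\[
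|u(x,w)|\le\tfrac12\kappa\sqrt e+O(1/n)<\kappa .
\]
Therefore $\HS(D)\ge\sqrt e-O(1/n)$.

Given a large $d$, take $n=\lfloor(d/2)^{1/50}\rfloor$ and $N=d-k-1$. Then $N\ge n^{50}$ and $D\subset\R^d$.
\end{proof}

\begin{rem}\label{rem:smooth}
Let $D_j\subset D$ be smooth convex domains converging to $D$ in the Hausdorff metric. Restricting $u$ to $D_j$ shows that $\limsup\mu_2(D_j)\le\mu$. By \eqref{eq:Lipschitz}, second eigenfunctions of $D_j$ with supremum norm $1$ are uniformly Lipschitz. Any subsequential uniform limit has supremum norm $1$, mean zero and Rayleigh quotient at most $\mu$ on $D$, so it equals $\pm u$. Hence $\HS(D_j)\to\HS(D)$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By scaling, assume that $\mu_2(D)=1$ and $\max_{\partial D}\varphi=1$. We may assume that $m=\max_{\overline D}\varphi>1$. We keep the notation $g$, $\theta$ and $R_s$ of Section \ref{sec:prelim}.

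Let $a>1$. On $\{\varphi<a\}$, write $\alpha=\alpha(a,\varphi)$ and $Q=g^2/G_a(\varphi)^2$. Test the eigenvalue equation with $1/G_a(\min\{\varphi,1\})$. Using \eqref{eq:model} and $\varphi/G_a(\varphi)=1/\alpha-1$, we obtain
\[
\int_{\{\varphi\le1\}}\Big(1+\frac1\alpha\Big)Q=\int_{\{\varphi\le1\}}\Big(\frac1\alpha-1\Big)+\frac1{G_a(1)}\int_{\{\varphi>1\}}\varphi .
\]
Hence
\begin{equation}\label{eq:key}
\frac{\theta}{G_a(1)}\le2(1-\theta)+\frac1{|D|}\int_{\{\varphi\le1\}}\Big(1+\frac1\alpha\Big)(Q-1)_+ .
\end{equation}

\emph{All dimensions.} If $a>\HS_d$, then $a>m$, and so $Q\le1$ by \eqref{eq:onesided}. As $a\downarrow\HS_d$, we have $G_a(1)\to\alpha_d/(1-\alpha_d)$. Thus \eqref{eq:key} gives $\theta\le\theta_d$. Lemma \ref{lem:Talenti} with $s=m$ then proves \eqref{eq:formula}.

\emph{Large dimensions.} Let $j_1<j_2<\cdots$ be the positive zeros of $\J_d$. Then $\J_d(r)=\prod_i(1-r^2/j_i^2)$ and $\sum_ij_i^{-2}=1/(2d)$ \cite[Chapter XV]{Wat}. Moreover, $p_d^2<d+2$ and $j_1^2>d(d+8)/4$; see the proof of \cite[Lemma 1]{MPW}. So for $r\le p_d$, the derivative of $-\log\J_d$ with respect to $r^2$ is $(1+O(1/d))/(2d)$. Lemma \ref{lem:Talenti} gives
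\[
\log s\le(1+O(1/d))\,\frac{R_1^2-R_s^2}{2d},\qquad R_1^2\le\theta^{2/d}(d+2).
\]
Taking $s=m$, we get
\begin{equation}\label{eq:logm}
\log m\le\big(\tfrac12+O(1/d)\big)\,\theta^{2/d}.
\end{equation}
In particular, $m\le2$ for large $d$. For general $s$ and large $d$, we get $R_s^2/R_1^2\le1-\log s\le1/s$. Therefore
\begin{equation}\label{eq:tail}
|\{\varphi>s\}|\le s^{-d/2}|D|\qquad(s\ge1).
\end{equation}

Since $\varphi$ exceeds $1$ appreciably only on a tiny set, we can use \eqref{eq:key} with $a$ far below $m$. Put $\delta=d^{-2/3}$, $s_1=1+\delta$ and $a=1+2\delta$. As $(1-\alpha)e^\alpha=1-\alpha^2/2+O(\alpha^3)$, the numbers $\alpha(a,s)$ and $G_a(s)$ are comparable to $\sqrt\delta$ for $1\le s\le s_1$.

Let $G=G_a$ on $(-\infty,s_1]$, and continue it by
\[
G(s)=G_a(s_1)\exp\Big(\frac{G_a'(s_1)}{G_a(s_1)}(s-s_1)\Big),\qquad s>s_1 .
\]
Then $G$ is positive and $C^1$, and $|G|+|G'|+|G''|\le C\delta^{-3/2}$ on $(s_1,\infty)$. Apply Lemma \ref{lem:comparison} to this function.

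On $\{\varphi>s_1\}$ we have $\varphi\le2$, and $g\le G_3(\varphi)\le3e$ by \eqref{eq:onesided}. So there the integrand in \eqref{eq:comparison} is $O(\delta^{-3/2})$. On $\{\varphi\le s_1,\ Q>1\}$, by \eqref{eq:model}, the integrand is
\[
\frac{g\,(g^2-G_a^2)}{\alpha^2G_a}\ge a^2e^{2\alpha}(Q-1)\ge Q-1 .
\]
Thus \eqref{eq:comparison} and \eqref{eq:tail} give
\[
\frac1{|D|}\int_{\{\varphi\le s_1\}}(Q-1)_+\le C\delta^{-3/2}(1+\delta)^{-d/2}\le Cd\,e^{-d^{1/3}/4}.
\]
On $\{\varphi\le1\}$ we have $1+1/\alpha\le C\delta^{-1/2}$, so the last term of \eqref{eq:key} is at most $1$ for large $d$. Therefore $\theta\le3G_a(1)\le Cd^{-1/3}$. After enlarging $C$ to cover small $d$, this completes the proof of \eqref{eq:volume}.

Finally, inserting this bound into \eqref{eq:logm} gives
\[
\log m\le\frac12-\frac{\log d}{3d}+O(1/d).
\]
Since $\sqrt e/3>1/2$, we conclude that $m\le\sqrt e-\frac{\log d}{2d}$ for all sufficiently large $d$.
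\end{proof}

\end{document}
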